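\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Ex}{\mathbb E}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\arcosh}{arcosh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\title[Singularities of Lyapunov exponents]{Singularities of Lyapunov
exponents for hypergeometric local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In weight one, Kontsevich's formula makes the sum of the positive Lyapunov
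exponents of a hypergeometric local system a piecewise affine function of the
parameters. We prove that no formula of this kind exists in any higher weight.
Every chamber of weight at least two contains an open set on which all the
sums $\lambda_1+\dots+\lambda_k$, $0<k<n$, are nowhere Lipschitz. In the
Calabi--Yau family of rank four their H\"older exponent is at most $1/2$, at
every rational interior point and in every direction. For each $s>0$, the
proportion of parameters near which they are nowhere $s$-H\"older tends to one
with the rank $n$. Parabolic degrees, which bound the exponents from below,
bound their regularity from above.
\end{abstract}

\maketitle

\section{Introduction}

For a variation of Hodge structure (VHS) of weight one over a hyperbolic curve,
the sum of the positive Lyapunov exponents is a normalized degree \cite{Ko}. In
higher weight the degrees give only lower bounds \cite{EKMZ,DaD}. Fougeron
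\cite{Fo} computed these degrees for hypergeometric local systems and compared
them numerically with the exponents, as the parameters vary. He found affine
functions in weight one and an oscillating difference in higher weight. Later
work has concentrated on the parameters where this difference vanishes. Filip
\cite{Fi} proved equality for a class of weight three variations which includes
the seven thin Calabi--Yau examples. Yu and Zhang \cite{YZ} enlarged this class
and proved strict inequality in the seven arithmetic examples. One may still
hope for a general formula, in which the degrees are corrected by an explicit
function of the parameters. We show that there is none: in every weight $\geq2$
the exponents have a somewhere dense set of singularities.

\medskip
\paragraph{\bf Hypergeometric equations.}
Write $e(x)=e^{2i\pi x}$. Let $\alpha,\beta\in\R^n$ satisfy
$\alpha_i-\beta_j\notin\Z$ for all $i,j$, and let $A,B$ be the companion
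matrices of $\prod(x-e(\alpha_i))$ and $\prod(x-e(\beta_j))$. The hypergeometric
local system on $\mathbb P^1-\{0,1,\infty\}$ has local monodromies
\[
M_0=A,\qquad M_1=A^{-1}B,\qquad M_\infty=B^{-1}.
\]
It is irreducible, $M_1-\Id$ has rank one, and $\det M_1=e(\gamma)$ where
$\gamma=\sum\beta_j-\sum\alpha_i$. See \cite{BH}.

Consider a real analytic arc $(\alpha(t),\beta(t))$ of such parameters, defined
near $t=0$. We call it \emph{admissible} in either of the following cases.
\begin{enumerate}
\item[(a)] At $t=0$ the Zariski closure of the monodromy contains $\SL_n(\C)$.
\item[(b)] At $t=0$ this closure is $\Sp_n(\C)$, and $A,B$ are real along the arc.
\end{enumerate}
We call it \emph{resonant} if one of $M_0,M_1,M_\infty$ has finite order in
$\mathrm{PGL}_n(\C)$ at $t=0$, and the ratio of two eigenvalues of that matrix
has non-zero derivative at $t=0$. For example, an arc which crosses a hyperplane
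$\gamma=\gamma_0\in\Q\setminus\Z$ transversally is resonant.

\medskip
\paragraph{\bf Lyapunov exponents.}
Let $\lambda_1\geq\dots\geq\lambda_n$ be the exponents of the local system over
the geodesic flow. As in \cite{EKMZ,Fo}, they are normalized so that the
uniformizing rank two system has $\lambda_1=1$. We put
$\Lambda_k=\lambda_1+\dots+\lambda_k$. The spectrum is symmetric. The monodromy
preserves a Hermitian form, and if its signature is $(p,q)$ then at least
$|p-q|$ exponents vanish.

\medskip
\paragraph{\bf Variation of Hodge structure.}
A \emph{chamber} is a connected component of the set of parameters for which the
$2n$ points $\alpha_i,\beta_j$ are distinct in $\R/\Z$. The intertwining diagram
$f$ of \cite{Fo} is the step function on $\R/\Z$ which goes up by one at each
$\alpha_i$ and down by one at each $\beta_j$. By \cite{Fe}, the local system
underlies a VHS of weight $w=\max f-\min f-1$. The parabolic degrees of the Hodge
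bundles are affine in the parameters when the chamber and the integer part of
$\gamma$ are fixed \cite{Fo}.

We attach three more numbers to a local system. The first is
$\chi=1-\frac1{N_0}-\frac1{N_1}-\frac1{N_\infty}$, where $N_i\leq\infty$ is the
order of $M_i$ in $\mathrm{PGL}_n(\C)$. The second is the size $b$ of the largest
Jordan block of a local monodromy. The third is
$\tau=|\sum e(\beta_j)-\sum e(\alpha_i)|$. Set
\[
s_0=\min\left\{\frac{\chi}{\lambda_1},\quad\frac{3}{2(b-1)},\quad
\frac{\arcosh 7}{\arcosh(\tau/2)}\right\},
\]
where the terms are omitted if $\lambda_1=0$, $b=1$ or $\tau\leq2$ respectively.

\begin{theorem}\label{main}
Consider an admissible resonant arc with $s_0<1$ at $t=0$. Then for every
$1\leq k\leq n-1$ and every $s>s_0$,
\begin{equation}\label{sing}
\limsup_{t\to0}\frac{\Lambda_k(t)+\Lambda_k(-t)-2\Lambda_k(0)}{|t|^s}=+\infty .
\end{equation}
\end{theorem}

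The hypothesis $s_0<1$ holds as soon as $b\geq3$ or $\tau>14$. It can also be
read on the degrees. By \cite{EKMZ}, any step $\mathcal F$ of the Hodge
filtration satisfies $\lambda_1\geq2\deg_{par}\mathcal F/\rk\mathcal F$. When
this degree is positive we get
\[
s_0\leq\frac{\chi\cdot\rk\mathcal F}{2\deg_{par}\mathcal F}.
\]

We say that a function is \emph{nowhere $s$-H\"older} on an open set if it is not
$s$-H\"older on any non-empty open subset.

\begin{theorem}\label{cons}
Let $1\leq k\leq n-1$.
\begin{enumerate}
\item Let $n\geq4$ be even, $\alpha=(0,\dots,0)$ and
$\beta=(\pm\mu_1,\dots,\pm\mu_{n/2})$ with $0<\mu_1<\dots<\mu_{n/2}<1/2$. Then
\eqref{sing} holds on every line of this family through every rational point,
for all $s>\frac3{2(n-1)}$.
\item For $w\geq2$ and $s>\frac3{2w}$, every chamber of weight $w$ contains a
non-empty open set on which $\Lambda_k$ is nowhere $s$-H\"older.
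\item For $0<s\leq1$, the function $\Lambda_k$ is nowhere $s$-H\"older on the
open set $\tau>2\cosh(s^{-1}\arcosh7)$. The measure of this set in
$(\R/\Z)^{2n}$ tends to $1$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

A function definable in an o-minimal structure is $C^1$ on a dense open set
\cite{vdD}. This covers all finite expressions built from the degrees and the
parameters by algebraic operations, $\exp$, $\log$, restricted analytic functions
and case distinctions. Hence \emph{the sum of the positive exponents is given by
such a formula on a chamber if and only if the weight is at most one}.

\begin{remark}
We do not claim that the bound $s_0$ is optimal. The regularity at the remaining
parameters, for instance near the unitary chamber, is left open.
\end{remark}

The closest earlier results concern finitely supported random products in
$\SL_2(\R)$. Halperin's example \cite[Appendix 3]{ST} limits the H\"older
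exponent for the Anderson--Bernoulli model; see also \cite{DKS}. Bezerra and
Duarte \cite{BD} bound it by the ratio of entropy to Lyapunov exponent, and
$\chi/\lambda_1$ is an analogue of this ratio. From these works we take the idea
that rare words which nearly cancel create singularities. They use the density of
states of a Schr\"odinger operator, which is not available here. We use instead
the subharmonicity of the exponent in holomorphic families, as in \cite{DD,MB}.
There is an obstacle: for non-real parameters the cocycle is not integrable in
the cusps. We therefore truncate it at a height adapted to the size of the
perturbation.

\section{Geodesic flow and random products}

In this section and the next, $S=\Gamma\backslash\Hy$ is any hyperbolic surface
of finite area. Distances are computed in curvature $-1$, so that the exponent
$\lambda_i$ means growth at rate $\lambda_i/2$ per unit of length. We fix
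$o\in\Hy$ and write $d(g)=\operatorname{dist}(o,go)$. Recall that
$\#\{g: d(g)\leq R\}\leq Ce^R$. The letter $C$ denotes constants which may change
from line to line.

A family $\rho_t:\Gamma\to\SL(W)$, holomorphic in $t$ near $0\in\C$, is
\emph{non-expanding} if the eigenvalues of each cusp monodromy can be written
$e(a_j(t))$, with $a_j$ holomorphic and real for real $t$.

\subsection{Hyperbolic geodesics}
Fix a $\Gamma$-invariant family of horoballs with disjoint closures, one at each
parabolic point, not containing $o$. For $g\in\Gamma$ put $h(g)=e^{l/2}$, where
$l\geq0$ is the length of the longest excursion of the segment $[o,go]$ in a
horoball.

\begin{lemma}\label{winding}
\begin{enumerate}
\item For a non-expanding family and small $t\in\C$,
\[
\log\|\rho_t(g)^{\pm1}\|\leq C\,d(g)\,\bigl(1+|\operatorname{Im}t|\,h(g)\bigr).
\]
\item Let $\nu$ be a probability on $\Gamma$ with $\nu(g)\leq e^{-d(g)}$ and
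$\sum\nu(g)e^{\sigma d(g)}\leq3$, where $\sigma>0$. For $H\geq2$,
\[
\sum_{h(g)>H}\nu(g)d(g)\leq C_\sigma\frac{\log^3H}{H},\qquad
\sum_{h(g)\leq H}\nu(g)d(g)h(g)\leq C_\sigma\log^4H .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The two ends of an excursion lie at bounded distance from orbit points $g_1o$ and
$g_1a^mo$, where $a$ is one of finitely many fixed parabolic elements. The length
of the excursion is $2\log(1+|m|)+O(1)$. The rest of the segment projects to a
compact set. So $g$ is a product of $O(d(g))$ elements of a fixed finite set and
of $O(d(g))$ such powers $a^m$, with $|m|\leq Ch(g)$ and
$\sum\log(1+|m|)\leq Cd(g)$. Putting $\rho_t(a)$ in triangular form in an
orthonormal basis gives
$\|\rho_t(a)^m\|\leq C(1+|m|)^{\dim W}e^{C|m\operatorname{Im}t|}$. This proves (1).

For (2) we may take $H$ large. If $h(g)>H$, then $g=g_1a^mg_2$ with $|m|\geq H/C$
and $d(g_1)+2\log|m|+d(g_2)\leq d(g)+C$. Since
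$\sum_{d(g)\leq R}e^{-d(g)}\leq CR$ for $R\geq1$, the elements with $d(g)\leq R$
contribute at most $CR^3/H$ to the first sum. The others contribute at most
$C_\sigma e^{-\sigma R/2}$. Take $R=2\sigma^{-1}\log H$. The second estimate
follows from the first by summing over dyadic ranges of $h$.
\end{proof}

\subsection{Discretization}
A \emph{filling} of $S$ is a hyperbolic orbifold obtained by replacing some
cusps, possibly none, by cone points. Its group $\Delta$ is a quotient of
$\Gamma$ and acts on another copy of $\Hy$. We denote by $\bar g$ and $\bar o$ the
images of $g$ and $o$, and we put $\bar d(g)=\operatorname{dist}(\bar o,g\bar o)$
for $g\in\Delta$. Again $\#\{g:\bar d(g)\leq R\}\leq Ce^R$.

For a probability $\eta$ on $\SL(W)$ with a finite logarithmic moment, let
\[
L(\eta)=\lim_{m\to\infty}\frac1m\int\log\|Y\|\,d\eta^{*m}(Y).
\]

\begin{lemma}\label{disc}
There are a probability $\mu$ of full support on $\Gamma$ and a number $\ell>0$
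with the following properties. We write $\bar\mu$ for the image of $\mu$ in the
group $\Delta$ of any filling.
\begin{enumerate}
\item $\sum\mu(g)e^{\sigma d(g)}<\infty$ for some $\sigma>0$.
\item $\bar\mu^{*j}(g)\leq e^{-\bar d(g)}$ for all $j$ and all $g\in\Delta$.
\item $\sum_{j=0}^J\bar\mu^{*j}(g)\geq C^{-1}e^{-\bar d(g)}$ whenever
$J\geq C(1+\bar d(g))$.
\item $L(\rho_*\mu)=\ell\lambda_1(\rho)/2$ for every $\rho:\Gamma\to\SL(W)$ whose
cusp monodromies have eigenvalues of modulus one.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the discretization of Brownian motion due to Furstenberg and
Lyons--Sullivan \cite{LS}. Take two concentric balls $F\Subset F'$ around $o$,
such that the translates of $F'$ are disjoint. By Harnack's inequality, the exit
law from $F'$ of a path started in $F$ is at least $\kappa>0$ times the uniform
law on $\partial F'$. Start a Brownian path at $o$ and wait until it leaves $F'$.
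Each time it then reaches some $gF$, run it until it leaves $gF'$. With
probability $\kappa$ record $g$, in such a way that the exit point is uniform
when $g$ is recorded. The recorded elements $g_1,g_2,\dots$ form a random walk on
$\Gamma$, whose law $\mu$ has full support. Property (1) is the exponential
moment estimate of \cite[\S2]{DD}, applied to the uniformizing representation.

Points are polar and Brownian motion is conformally invariant. So the image of
the path in the copy of $\Hy$ on which $\Delta$ acts is a Brownian path up to a
time change. The points $\bar g_m\bar o$ stay at bounded distance from it. Their
limit thus has the visual law seen from $\bar o$, and this law is
$\bar\mu$-stationary. In terms of the Poisson kernel,
$\sum_g\bar\mu^{*j}(g)P(g\bar o,\xi)=1$ for almost every $\xi$. Since
$\max_\xi P(g\bar o,\xi)=e^{\bar d(g)}$, we obtain (2).

The image path meets the translate by $g\in\Delta$ of the image of $F$ with
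probability at least $C^{-1}e^{-\bar d(g)}$. For $g\neq1$, a lift of $g$ is then
recorded with probability at least $\kappa$. This gives (3) for $J=\infty$. As
$\Delta$ is not amenable, $\sup_g\bar\mu^{*j}(g)$ decreases exponentially in $j$.
The terms with $j>C(1+\bar d(g))$ may therefore be dropped.

Let $\ell>0$ be the speed of $g_mo$. By Oseledets' theorem in
$\mathrm{PSL}_2(\R)$, the point $g_mo$ is at distance $o(m)$ from the point of
time $\ell m$ on a geodesic ending at $\xi=\lim g_mo$. Since $\xi$ has the visual
law, we can almost surely choose this geodesic to be generic for the flow. It
returns to a compact part of $S$ at times $T_j$ with $T_{j+1}/T_j\to1$. At these
times it is close to an orbit point $x_jo$, and parallel transport is
$\rho(x_j)^{-1}$ up to bounded factors. For suitable $j=j(m)$ we have
$d(x_j^{-1}g_m)=o(m)$. By Lemma \ref{winding}(1), the singular values of
$\rho(g_m)^{-1}$ grow at the rates $\ell\lambda_i/2$. Time reversal makes the
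spectrum symmetric, which gives (4).
\end{proof}

\subsection{Perturbation of a random product}
Fix $\sigma'>0$. Let $\mathcal K$ be the set of probabilities $\eta$ on $\SL(W)$
with $\int\|Y\|^{\sigma'}d\eta\leq3$, endowed with the weak topology. We denote
the total variation by $\|\cdot\|_{TV}$. Recall that a group is \emph{proximal} if
one of its elements has a unique eigenvalue of largest modulus, and this
eigenvalue is simple.

\begin{lemma}\label{pert}
Let $\eta_0\in\mathcal K$ be such that the closed semigroup generated by its
support is a strongly irreducible and proximal group, with $\dim W\geq2$. There
are a neighbourhood $\mathcal N$ of $\eta_0$ in $\mathcal K$ and a constant $C$
such that for $\eta,\eta'\in\mathcal N$,
\[
\Bigl|L(\eta')-L(\eta)-\int\log\|Y\|\,d(\eta'-\eta)\Bigr|
\leq C\|\eta'-\eta\|_{TV}.
\]
\end{lemma}

\begin{proof}
The first step is Le Page's contraction argument \cite{LP}. Let $Z_m$ have law
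$\eta^{*m}$. For unit vectors $v,v'$, let $\delta(v,v')=\|v\wedge v'\|$ be their
projective distance. A matrix $Z$ multiplies it by at most
$R(Z)=\|{\wedge^2}Z\|/(\|Zv\|\|Zv'\|)$. For $\eta_0$ the top exponent is simple,
and $\frac1m\Ex\log\|Z_mv\|\to L(\eta_0)$ uniformly in $v$
\cite[Chapters 4 and 10]{BQ}. So there is $m_0$ with $\Ex\log R(Z_{m_0})\leq-2$
for all $v,v'$. This expectation is continuous in $(\eta,v,v')$ by uniform
integrability. It is thus at most $-1$ for all $\eta$ in a neighbourhood
$\mathcal N$.

The inequality $e^x\leq1+x+x^2e^{|x|}$ and the moment bound now give a small
$\omega>0$ with $\Ex R(Z_{m_0})^\omega\leq1-\omega/2$. By iteration,
$\Ex\,\delta(Z_mv,Z_mv')^\omega$ decreases exponentially, uniformly in
$\eta\in\mathcal N$. The function $v\mapsto\int\log\|Yv\|d\eta$ is uniformly
$\omega$-H\"older if $\omega$ is small, because
\[
\bigl|\log\|Yv\|-\log\|Yv'\|\bigr|
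\leq\log\bigl(1+\sqrt2\,\|Y\|\|Y^{-1}\|\,\delta(v,v')\bigr).
\]
Summing along the walk gives $\Ex\log\|Z_mv\|=\Ex\log\|Z_mv'\|+O(1)$.

For any matrix $Y$, the mean of $\log\|Yv\|$ over the unit sphere is
$\log\|Y\|+O(1)$. Writing $a_m=\Ex\log\|Z_m\|$, we deduce that
$\Ex\log\|Z_mY\|=a_m+\log\|Y\|+O(1)$. In particular
$a_{m+m'}=a_m+a_{m'}+O(1)$, so $a_m=mL(\eta)+O(1)$. After shrinking $\mathcal N$,
the same holds for the transposed measures, that is, for multiplication on the
right. If $Z'_j$ is independent of $Z_i$ and has law $\eta'^{*j}$, we conclude that
\[
\Ex\log\|Z_iYZ'_j\|=iL(\eta)+jL(\eta')+\log\|Y\|+O(1),
\]
uniformly in $i,j,Y,\eta,\eta'$. Finally, replacing one factor at a time,
\[
\Ex\log\|Z'_m\|-\Ex\log\|Z_m\|
=\sum_{i+j=m-1}\int\Ex\log\|Z_iYZ'_j\|\,d(\eta'-\eta)(Y).
\]
The terms $iL(\eta)+jL(\eta')$ integrate to zero. Divide by $m$ and let
$m\to\infty$.
\end{proof}

\begin{remark}
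The estimate $a_m=mL(\eta)+O(1)$ shows that $L$ is continuous on $\mathcal N$.
The singularities found below are thus singularities of continuous functions.
\end{remark}

\section{Singularities of the top exponent}

\subsection{Derivative of a relation}
Let $\rho_t:\Gamma\to\SL(W)$ be a non-expanding family, with $\rho_0$ strongly
irreducible and proximal. For real $t$, let $\lambda(t)$ be its top exponent. Let
$K$ be the group of elements $g$ such that $\rho_0(g)$ is scalar. For $g\in K$ put
\[
D(g)=\rho_0(g)^{-1}\tfrac{d}{dt}\rho_t(g)\big|_{t=0}.
\]
For $g,g'\in K$ and $x\in\Gamma$ we have
\begin{equation}\label{cocycle}
D(gg')=D(g)+D(g'),\qquad D(xgx^{-1})=\Ad\rho_0(x)\,D(g).
\end{equation}
A filling is \emph{compatible} if the kernel of $\Gamma\to\Delta$ lies in $K$. In
that case $\Ad\rho_0$ is defined on $\Delta$. The trivial filling $\Delta=\Gamma$
is always compatible.

\begin{theorem}\label{general}
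Assume that for some $c\in K$, some compatible filling and some $0<\theta<1$,
\[
\sum_{g\in\Delta}e^{-2\bar d(g)}\,\|\Ad\rho_0(g)\,D(c)\|^\theta=\infty .
\]
Then $\limsup_{t\to0}|t|^{-s}\bigl(\lambda(t)+\lambda(-t)-2\lambda(0)\bigr)=+\infty$
for every $s>\theta$.
\end{theorem}

The proof takes the rest of this section. We may assume $s<1$. Fix
$\theta_1>\theta$ and $\epsilon>0$ with $\theta_1+2\epsilon<s$. We will use a large
parameter $Q$, and no constant will depend on it.

\subsection{Relations with a large derivative}
Let $\mathcal G_Q$ be the set of $g\in\Delta$ such that
\[
Q\leq\|\Ad\rho_0(g)\,D(c)\|<2Q\qquad\text{and}\qquad\bar d(g)\leq2\log Q .
\]
There are arbitrarily large powers $Q$ of $2$ for which
\begin{equation}\label{level}
\sum_{g\in\mathcal G_Q}e^{-2\bar d(g)}\geq Q^{-\theta_1}.
\end{equation}
Otherwise the series of the theorem would converge, since
$\sum_{\bar d(g)>2\log Q}e^{-2\bar d(g)}\leq CQ^{-2}$. From now on $Q$ satisfies
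\eqref{level}.

Apply Lemma \ref{disc}(3) to $g$ and $g^{-1}$ for $g\in\mathcal G_Q$. We find
$j,j'\leq C\log Q$ such that
\[
\sum_{g\in\mathcal G_Q}\bar\mu^{*j}(g)\,\bar\mu^{*j'}(g^{-1})
\geq\frac{Q^{-\theta_1}}{C\log^2Q}.
\]
The left side is the probability that independent elements $x,y$ of laws
$\mu^{*j},\mu^{*j'}$ satisfy $\bar x=\bar y^{-1}\in\mathcal G_Q$. On this event
$xy$ and $xcy$ belong to $K$, and by \eqref{cocycle}
\[
\|D(xcy)-D(xy)\|=\|\Ad\rho_0(x)\,D(c)\|\geq Q .
\]
One of the two derivatives therefore has norm at least $Q/2$. Since $\mu$ charges
both $1$ and $c$, the integer $m=j+j'+1\leq C\log Q$ satisfies
\begin{equation}\label{rare}
\mu^{*m}\bigl\{g\in K:\|D(g)\|\geq Q/2\bigr\}\geq\frac{Q^{-\theta_1}}{C\log^2Q}.
\end{equation}

We make these elements appear in a single step by setting
\[
\nu=(1-Q^{-\epsilon})\mu+Q^{-\epsilon}\mu^{*m}.
\]
The $\nu$-walk is the $\mu$-walk observed at independent random times. By Lemma
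\ref{disc}(4), for real $t$,
\begin{equation}\label{speed}
L(\rho_{t*}\nu)=\ell_Q\,\lambda(t)/2,\qquad
\ell_Q=(1-Q^{-\epsilon}+mQ^{-\epsilon})\,\ell\leq C .
\end{equation}
Choose $\sigma>0$, independent of $Q$, so small that $\sum\mu(g)e^{\sigma d(g)}$ is
at most $2$ and its $m$-th power is at most $Q^\epsilon$. Then $\nu$ satisfies the
hypotheses of Lemma \ref{winding}(2), by Lemma \ref{disc}(2) for $\Delta=\Gamma$.
Put
\[
r=\frac{\log Q}{Q},\qquad
\Sigma=\bigl\{g\in K:\|D(g)\|\geq Q/2,\ h(g)\leq1/r\bigr\}.
\]
The condition on $h$ removes a mass $O(r\log^3Q)$. As $\theta_1+\epsilon<1$, it
follows from \eqref{rare} that for large $Q$,
\begin{equation}\label{mass}
\nu(\Sigma)\geq Q^{-\theta_1-2\epsilon}.
\end{equation}

\subsection{The truncated exponent}
Define two maps $\Gamma\to\SL(W)$, which need not be homomorphisms:
\[
\varphi_t(g)=\begin{cases}\rho_t(g)&\text{if }h(g)\leq1/r,\\
\rho_0(g)&\text{otherwise,}\end{cases}
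\qquad
\psi_t(g)=\begin{cases}\rho_0(g)&\text{if }g\in\Sigma,\\
\varphi_t(g)&\text{otherwise.}\end{cases}
\]
Let $u(t)=L(\varphi_{t*}\nu)$ and $\tilde u(t)=L(\psi_{t*}\nu)$. By Lemma
\ref{winding}, on a disc around $0$ which does not depend on $Q$,
\begin{equation}\label{bound}
0\leq u,\ \tilde u\leq C\log^4Q .
\end{equation}
Both functions are subharmonic. Indeed, the normalized expectation of the
logarithm of the norm of a product of $2^j$ factors is a continuous subharmonic
function of $t$, and it decreases with $j$. Note that
$u(0)=\tilde u(0)=L(\rho_{0*}\nu)$.

Suppose that $t$ is real and small, or complex with $|t|\leq r$. Then Lemma
\ref{winding}(1) bounds $\|\varphi_t(g)\|$ and $\|\psi_t(g)\|$ by $e^{C_1d(g)}$ for
a fixed $C_1$. The same bound holds for $\|\rho_t(g)\|$ when $t$ is real. The
images of $\nu$ under these maps thus lie in $\mathcal K$ for
$\sigma'=\sigma/C_1$. Moreover $\nu\to\mu$ as $Q\to\infty$, and each map sends $g$
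to $\rho_t(g)$ or to $\rho_0(g)$. So there is $t_0>0$ such that, for large $Q$ and
\[
t\in[-t_0,t_0]\cup\{|t|\leq r\},
\]
these measures lie in the neighbourhood $\mathcal N$ of $\rho_{0*}\mu$ given by
Lemma \ref{pert}.

\begin{lemma}\label{two}
For large $Q$,
\begin{enumerate}
\item $|u(t)-\ell_Q\lambda(t)/2|\leq Cr\log^3Q$ for $t\in[-t_0,t_0]$;
\item the mean of $u$ on the circle $|t|=r$ is at least $u(0)+\nu(\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $\varphi_t$ and $\rho_t$ differ only where $h>1/r$. By Lemma \ref{pert},
their exponents differ by at most $C\sum_{h(g)>1/r}\nu(g)d(g)$. So (1) follows
from \eqref{speed} and Lemma \ref{winding}(2).

The maps $\varphi_t$ and $\psi_t$ differ only on $\Sigma$, where $\psi_t$ has norm
one. For $|t|=r$, Lemma \ref{pert} gives
\[
u(t)\geq\tilde u(t)+\sum_{g\in\Sigma}\nu(g)\bigl(\log\|\rho_t(g)\|-C\bigr).
\]
For $g\in\Sigma$ write $\rho_t(g)=\rho_0(g)(\Id+tY_t)$, with $Y_t$ holomorphic and
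$Y_0=D(g)$. The matrix $\Id+tY_t$ has determinant one, hence norm at least one, so
$\|tY_t\|\leq2\|\rho_t(g)\|$. Since $\log\|Y_t\|$ is subharmonic, the mean of
$\log\|\rho_t(g)\|$ on the circle is at least $\log(rQ/4)$. This tends to infinity
with $Q$. The mean of $\tilde u$ is at least $\tilde u(0)=u(0)$, and (2) follows.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
Suppose on the contrary that $\lambda(t)+\lambda(-t)-2\lambda(0)\leq C|t|^s$ on
$[-t_0,t_0]$. Consider the even subharmonic function $v(t)=u(t)+u(-t)-2u(0)$ on the
half-disc $\{|t|\leq t_0,\ \operatorname{Im}t\geq0\}$. On the diameter,
$v\leq C|t|^s+Cr\log^3Q$ by Lemma \ref{two}(1). On the half-circle,
$v\leq C\log^4Q$ by \eqref{bound}.

The function $\operatorname{Re}\bigl((-it)^s\bigr)$ is harmonic in the half-disc,
and lies between $\cos(\pi s/2)|t|^s$ and $|t|^s$. The harmonic measure of the
half-circle seen from $t$ is $O(|t|)$. The maximum principle gives
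\[
v(t)\leq C|t|^s+Cr\log^3Q+C|t|\log^4Q .
\]
As $s<1$, we get $v\leq Cr^s$ on the whole circle $|t|=r$. With Lemma \ref{two}(2)
and \eqref{mass}, this yields
\[
2Q^{-\theta_1-2\epsilon}\leq CQ^{-s}\log^sQ .
\]
Since $\theta_1+2\epsilon<s$, this is false for large $Q$. \qed

\section{Hypergeometric families}

We return to $S=\mathbb P^1-\{0,1,\infty\}$. The group $\Gamma$ is free on the
loops around $0$ and $1$. For a hypergeometric representation $\rho$ and a
compatible filling, put
\[
P_\Delta(\theta)=\sum_{g\in\Delta}e^{-2\bar d(g)}\|\rho(g)\|^{2\theta}.
\]

\subsection{Monodromy matrices}

\begin{proposition}\label{reduce}
Consider an admissible resonant arc. If $P_\Delta(\theta)=\infty$ at $t=0$ for some
$0<\theta<1$, then \eqref{sing} holds for all $1\leq k\leq n-1$ and all $s>\theta$.
\end{proposition}

\begin{proof}
In case (a), multiply $A$ and $B$ by scalars which are analytic in $t$ and of
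modulus one for real $t$, so that they lie in $G=\SL_n(\C)$. This changes neither
the exponents nor the ratios of eigenvalues. In case (b), the invariant bilinear
form is unique up to a scalar and is either symmetric or alternating. It can be
chosen analytic in $t$, so it stays symplectic. After a holomorphic change of
basis the family takes values in $G=\Sp_n(\C)$. In both cases we have a
non-expanding family $\rho_t:\Gamma\to G$ with $\rho_0(\Gamma)$ Zariski dense.

The group $\rho_0(\Gamma)$ lies in a real form $\mathrm{SU}(p,q)$ or $\Sp_n(\R)$; in
the second case set $p=q=n/2$. It is unbounded because $P_\Delta(\theta)=\infty$,
so $pq\neq0$. As $\Lambda_k=\Lambda_{\min(k,n-k,p,q)}$, we may assume
$k\leq\min(p,q)$. Let $W$ be $\wedge^k\C^n$ in case (a) and its primitive part in
case (b). Then $W$ is an irreducible representation of $G$, and its top exponent
is $\Lambda_k$. The action of $\rho_0(\Gamma)$ on $W$ is strongly irreducible. By
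\cite{Pr}, this group contains an $\R$-regular element of the real form. The
$\min(p,q)$ largest eigenvalues of such an element have distinct moduli, larger
than the remaining ones. So the action on $W$ is proximal.

Let $c\in K$ be a non-trivial power of the resonant loop. If we had
$\rho_t(c)=\rho_0(c)+O(t^2)$, all ratios of eigenvalues of $\rho_t(c)$ would be
$1+O(t^2)$, contrary to resonance. So its derivative $X=D(c)$ in $\C^n$ is a
non-zero element of the simple Lie algebra $\mathfrak g$ of $G$. There are
therefore $x_1,\dots,x_N\in\Gamma$ such that the vectors $\Ad\rho_0(x_i)X$ span
$\mathfrak g$. For all $g$,
\[
\max_i\|\Ad\rho_0(gx_i)X\|\geq C^{-1}\|\Ad\rho_0(g)\|\geq C^{-2}\|\rho_0(g)\|^2 ,
\]
where the last step uses the Cartan decomposition of the real form. The map
$\mathfrak g\to\operatorname{End}W$ is injective and equivariant. Hence the series
of Theorem \ref{general} diverges for $W$.
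\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{reduce}, it is enough to show that some $P_\Delta(\theta)$
diverges when $\theta$ exceeds one of the three terms defining $s_0$.

\emph{First term.} Take the filling with orders $N_0,N_1,N_\infty$. It is
hyperbolic, since its group maps onto a Zariski dense subgroup of a simple group.
Its uniformizing representation lifts to $\Gamma\to\SL_2(\R)$. This is a weight one
VHS on $S$ of parabolic degree $\chi/2$, so its exponent is $\chi$ by Kontsevich's
formula. By Lemma \ref{disc}(4), the $\mu$-walk satisfies almost surely
$\bar d(\bar g_m)\sim\ell\chi m$ and $2\log\|\rho(g_m)\|\sim\ell\lambda_1m$. By Lemma
\ref{disc}(2),
\[
P_\Delta(\theta)\geq\Ex\bigl[e^{-\bar d(\bar g_m)}\|\rho(g_m)\|^{2\theta}\bigr].
\]
The right side tends to infinity if $\theta\lambda_1>\chi$.

\emph{Second term.} Let $a$ be a loop around a cusp whose monodromy has a Jordan
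block of size $b$. Then $d(a^m)\leq2\log m+C$ and
$\|\rho(a^m)\|\geq C^{-1}m^{b-1}$. Thus
$P_\Gamma(\theta)\geq C^{-1}\sum_m m^{2\theta(b-1)-4}$, which diverges if
$2\theta(b-1)\geq3$.

\emph{Third term.} Write $M_1=\Id+v\otimes\phi$ for a vector $v$ and a linear form
$\phi$. Taking traces in $B=AM_1$ and $B^{-1}=M_1^{-1}A^{-1}$ gives
\[
\phi(Av)=\tr B-\tr A,\qquad\phi(A^{-1}v)=-e(\gamma)\,\overline{(\tr B-\tr A)} .
\]
The vectors $v$ and $Av$ are independent by irreducibility. The matrix
$M_1AM_1A^{-1}$ preserves their span and acts on it by
\[
\begin{pmatrix}e(\gamma)&\phi(Av)\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\\phi(A^{-1}v)&e(\gamma)\end{pmatrix}.
\]
This product has determinant $e(\gamma)^2$ and trace $e(\gamma)(2-\tau^2)$. Its
spectral radius is therefore $\exp(2\arcosh(\tau/2))$. Now evaluate the same word
on the generators
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
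$\left(\begin{smallmatrix}1&0\\-2&1\end{smallmatrix}\right)$ of $\Gamma$. It has
trace $-14$, hence translation length $2\arcosh7$. Its powers alone make
$P_\Gamma(\theta)$ diverge if $\theta\arcosh(\tau/2)\geq\arcosh7$.
\end{proof}

\subsection{Zariski closures}\label{zariski}
We will use the following consequence of \cite[Theorems 5.3, 5.8 and 6.5]{BH}, for
$n\geq3$. Suppose that a hypergeometric group is primitive and infinite modulo
scalars. If $A$ and $B$ are real and $\gamma\in\Z$, its Zariski closure is
$\Sp_n(\C)$. If no common translation of the parameters makes both $\alpha$ and
$\beta$ symmetric in $\R/\Z$, its Zariski closure contains $\SL_n(\C)$. The
imprimitive parameters, and those which are symmetric up to translation, form a
locally finite union $\mathcal Z$ of proper affine subspaces.

Note also that the group is primitive if $M_0$ is a single Jordan block. Indeed, a
non-zero power of $M_0$ then preserves no non-trivial direct sum decomposition.

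\subsection{Calabi--Yau families}

\begin{proof}[Proof of Theorem \ref{cons}(1)]
By \S\ref{zariski} the Zariski closure is $\Sp_n(\C)$, so every line of the family
is admissible. At a rational point the eigenvalues of $M_\infty$ are distinct roots
of unity, so $M_\infty$ has finite order. Along any line one of the ratios
$e(2\mu_i)$ has non-zero derivative. Theorem \ref{main} applies with $b=n$.
\end{proof}

For $n=4$ this is the family explored in \cite[\S4.1]{Fo}. Both $\lambda_1$ and the
difference $\lambda_1+\lambda_2-2(\mu_1+\mu_2)$ have H\"older exponent at most $1/2$
at each rational point of the triangle $0<\mu_1<\mu_2<1/2$. This includes the mirror
quintic $(1/5,2/5)$, where the difference vanishes by \cite{Fi}.

\subsection{Chambers of higher weight}
The divergence caused by a large Jordan block persists nearby, even when the block
occurs at a reducible parameter.

\begin{lemma}\label{near}
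Let $(\alpha^*,\beta^*)\in\R^{2n}$ be arbitrary, and cancel the common factors of
$\prod(x-e(\alpha^*_i))$ and $\prod(x-e(\beta^*_j))$. Assume that the first
polynomial becomes $(x-1)^{w+1}$, with $w\geq2$. If $\theta>\frac3{2w}$, then
$P_\Gamma(\theta)=\infty$ for all parameters close to $(\alpha^*,\beta^*)$.
\end{lemma}

\begin{proof}
The companion matrices define a representation $\rho^*$ at $(\alpha^*,\beta^*)$,
acting on polynomials of degree less than $n$. The multiples of the common factor
form an irreducible hypergeometric subrepresentation $\rho'$ of rank $w+1$. On the
quotient, $A$ and $B$ coincide. So the semisimplification $\rho^{ss}$ of $\rho^*$
is the sum of $\rho'$ and of unitary characters.

Let $a$ be the loop around $0$. Then $m^{-w}\rho^{ss}(a^m)$ converges to a matrix
$\Pi$ of rank one. By Burnside's theorem there is $g_0\in\Gamma$ with
$\tr(\rho^{ss}(g_0)\Pi)\neq0$. It is not a power of $a$, since
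$\rho^{ss}(a)\Pi=\Pi$ has trace zero. The matrix $\rho^{ss}(g_0)\Pi$ has rank one
and is not nilpotent. Hence all matrices in a small open neighbourhood $\mathcal V$
of it preserve a common cone around its image, and multiply norms in this cone by
at least some $\kappa>0$. A product of $j$ of them has norm at least $\kappa^j$.

For large $H$ we have $m^{-w}\rho^{ss}(g_0a^m)\in\mathcal V$ for all $H\leq m<2H$.
For fixed $H$ these are finitely many open conditions, and $\rho^{ss}$ is a limit of
conjugates of $\rho^*$. So they hold for a conjugate of $\rho^*$, and then for a
conjugate of the representation at every nearby parameter.

For large $H$ the $H$ elements $g_0a^m$ freely generate a subsemigroup of the free
group $\Gamma$, and $d(g_0a^m)\leq2\log H+C$. Summing over this semigroup, we bound
$P_\Gamma(\theta)$ from below by a positive multiple of
\[
\sum_{j\geq1}\bigl(e^{-2C}\kappa^{2\theta}H^{2w\theta-3}\bigr)^j .
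\]
As $2w\theta>3$, we can fix $H$ so that this series diverges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cons}(2) and (3)]
Let $U$ be an open set of parameters at each point of which
$P_\Gamma(\theta)=\infty$ for some $\theta<\min(s,1)$. The monodromy is unbounded
on $U$. The points of $U\setminus\mathcal Z$ with $\gamma\in\Q\setminus\Z$ are dense
in $U$. At such a point, moving $\beta_1$ gives an admissible resonant arc. By
Proposition \ref{reduce}, $\Lambda_k$ is nowhere $s$-H\"older on $U$.

In a chamber of weight $w$, consider an arc of $\R/\Z$ which runs from a minimum of
$f$ to a maximum. It contains $w+1$ more of the $\alpha_i$ than of the $\beta_j$.
Move all the parameters in this arc towards $0$, and all the others towards $1/2$,
keeping their cyclic order. The limit lies in the closure of the chamber and
satisfies the hypothesis of Lemma \ref{near}. This provides $U$ and proves (2).

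For (3), the computation of the third term of $s_0$ shows that we may take for $U$
the open set of the statement. For uniformly distributed parameters, $\tau$ is the
modulus of a sum of $2n$ independent uniform unit vectors. By the central limit
theorem it tends to infinity in probability.
\end{proof}

\subsection{An example in weight $2$}
In \cite[\S4.3]{Fo} the family
\[
\alpha=(0,x,2x),\qquad\beta=(2x+\tfrac12,\ 2x+\tfrac12+y,\ 2x+\tfrac12+2y)
\]
is considered, with $x,y>0$ and $x+y<1/4$. The experiments there suggest that the
difference between $\lambda_1$ and twice the parabolic degree depends only on $x+y$.
This cannot hold exactly.

Fix the value of $x+y$. The degrees are affine along the resulting segment, since
the chamber and $\gamma=\frac32+3(x+y)$ are fixed. The endpoint $x=0$ lies outside
$\mathcal Z$ and satisfies the hypothesis of Lemma \ref{near} with $w=2$. At a small
rational $x>0$ the matrix $M_0$ has finite order, so the segment is admissible and
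resonant there. By Proposition \ref{reduce}, the difference fails to be Lipschitz
along the segment at every sufficiently small rational $x>0$.

\end{document}
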